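\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\allowdisplaybreaks

\title{Smooth Flat Coframings with Prescribed Exterior Derivative}
\author{Claude}
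\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a closed $\R^3$-valued $2$-form on a $3$-manifold. Bryant and Clelland proved that $\Omega$ is locally the exterior derivative of an orthonormal coframing of a flat metric if it is real-analytic and has rank at least $2$. We prove this for smooth $\Omega$. The solution exists on every relatively compact part of a domain on which two components of $\Omega$ have a certain normal form, whatever the third may be, and the local solutions still depend on three functions of two variables. The rank hypothesis is optimal: there is a polynomial $\Omega$, of rank $1$ at the origin and rank $2$ elsewhere, with no solution near the origin. When the rank is identically $1$, we give a necessary and sufficient condition for local solvability. This settles the smooth local problem for all forms of constant rank.
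\end{abstract}

\section{Introduction}

\subsection{The problem}
Let $\Omega=(\Omega^1,\Omega^2,\Omega^3)$ be a smooth ($C^\infty$) closed $\R^3$-valued $2$-form on a $3$-manifold $M$. By a \emph{solution} we mean a coframing $\omega=(\omega^1,\omega^2,\omega^3)$ such that
\begin{equation}\label{problem}
\d\omega=\Omega\qquad\text{and}\qquad (\omega^1)^2+(\omega^2)^2+(\omega^3)^2\ \text{ is flat}.
\end{equation}
We call $\Omega$ \emph{solvable at $p$} if a smooth solution exists near $p$. The \emph{rank} of $\Omega$ at $p$ is the dimension of the span of the $\Omega^i_p$.

The problem was studied by Bryant and Clelland \cite{BC}. It comes from the theory of stress-free distributions of dislocations \cite{A}. If the flat metric is fixed in advance, the problem is much more rigid \cite{AG}; here the metric is one of the unknowns.

\subsection{Initial discussion}
The main result of \cite{BC} (Theorem 3.1 there) says that a real-analytic $\Omega$ of rank at least $2$ at $p$ is solvable at $p$, with solutions depending on three functions of two variables. Its proof uses the Cartan--K\"ahler theorem, and the smooth case is left open \cite[Remark 2.7]{BC}. For lower rank, \cite{BC} contains an unsolvable form that vanishes at $p$ (Example 4.1) and a sufficient condition for forms of constant rank $1$ (Theorem 4.7). We know of no later improvement of these results.

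We prove the following.
\begin{enumerate}
\item Every smooth $\Omega$ of rank at least $2$ at $p$ is solvable at $p$ (Corollary \ref{local}). This follows from a semi-global theorem with no smallness assumption (Theorem \ref{main}). The count of three functions of two variables holds in the smooth category (Theorem \ref{cauchy} and Corollary \ref{count}).
\item One might hope that $\Omega_p\ne0$ is enough. It is not. The value $\Omega_p$ guarantees solvability if and only if its rank is at least $2$ (Theorem \ref{counter} and Corollary \ref{sharp}).
\item A form of constant rank $1$ is solvable at $p$ if and only if, near $p$, there are a submersion $t$ and a nowhere zero curve $\bg$ in $\R^3$ with $\d t\wedge\Omega=0$ and $\bg(t)\cdot\Omega=0$ (Theorem \ref{rankone}).
\end{enumerate}
We do not characterize solvability at points where the rank is at most $1$ and is not locally constant. Nor do we decide whether rank at least $2$ on a closed ball always gives a solution on the whole ball.

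\subsection{A hyperbolic system}
The characteristic variety of a generic solution turns out to be a triangle. When its sides are real, the linearized problem reduces to three coupled transport equations, and the Nash--Moser theorem applies. DeTurck and Yang \cite{DY} treated triply orthogonal systems in this way. The reduction of six linearized equations to three is modeled on the one used for isometric embeddings of $3$-manifolds in $\R^6$ \cite{BGY,CCSWY}.

To obtain solutions on large domains, we deform \eqref{problem} to the equation $-\d\bb\times\d\bx=\Omega$. This equation has a $\mathrm{GL}^+(3,\R)$ symmetry, which makes one component of $\Omega$ as small as we like, and it can be solved explicitly when that component vanishes. The explicit solution has two nearly parallel characteristic directions, as in Poznyak's small parameter method for surfaces of negative curvature \cite{P}.

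\subsection{Background}\label{background}
We use Hamilton's terminology and the following facts from \cite{H}. Spaces of smooth sections over a compact manifold with boundary are tame, and nonlinear differential operators are smooth tame maps (Part II, \S\S1--2). If a smooth tame family of invertible linear maps has a continuous tame family of inverses, then the latter is smooth tame (Part II, \S3.1). Finally, a smooth tame map between tame spaces, whose derivative has a smooth tame family of right inverses on an open set, has a smooth tame local right inverse at each point of that set (Part III, Theorem 1.1.3).

In Section \ref{seccauchy} we use local existence and uniqueness of smooth solutions of the Cauchy problem for two kinds of systems with smooth coefficients and data: quasilinear symmetric hyperbolic systems \cite[Chapter 16]{T}, and fully nonlinear strictly hyperbolic first-order systems in two independent variables \cite[Chapter V]{CH}.

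\section{Analysis of the tableau}

\subsection{Notation}
For $\R^3$-valued forms put $(\alpha\times\beta)^i=\epsilon_{ijk}\,\alpha^j\wedge\beta^k$. This product is symmetric on $1$-forms. For $\by\in\R^3$, let $\widehat\by$ be the matrix of $\by\times\cdot\,$; it is the negative of the matrix $[\by]$ of \cite{BC}.

A coframing $\omega$ has a unique connection form $\phi$ with $\d\omega=-\phi\times\omega$. It is a solution exactly when
\begin{equation}\label{structure}
\d\omega=-\phi\times\omega=\Omega,\qquad \d\phi=-\tfrac12\phi\times\phi .
\end{equation}
In that case, locally, $\omega=\ba^{-1}\d\bx$ and $\widehat\phi=\ba^{-1}\d\ba$ for a map $(\bx,\ba)$ into $\R^3\times\SO(3)$, which is unique up to a Euclidean motion \cite[Proposition 2.1]{BC}.

Write $\phi=Q\omega$ and $\Omega=\frac12Z\,\omega\times\omega$. The identity $Q\by\times\by'+\by\times Q\by'=((\tr Q)I-{}^tQ)(\by\times\by')$ shows that the equation $-\phi\times\omega=\Omega$ is equivalent to
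\begin{equation}\label{QZ}
Q={}^tZ-\tfrac12(\tr Z)I .
\end{equation}
Thus $\phi$ is an algebraic function of $\omega$ and $\Omega$. In particular, \eqref{structure} makes sense for $\omega$ of class $C^1$.

\subsection{Hyperbolic elements}
Let $(\phi,\omega)$ be any pair of $\R^3$-valued $1$-forms with $\omega$ a coframing and $\phi=Q\omega$. We call the pair \emph{hyperbolic} if $Q$ has three distinct real eigenvalues $q_1,q_2,q_3$. There is then, locally, a frame $X_1,X_2,X_3$, with dual coframe $\zeta^1,\zeta^2,\zeta^3$, such that
\[
\omega=\sum_j\br_j\zeta^j,\qquad \phi=\sum_jq_j\br_j\zeta^j .
\]
The $X_k$ span the \emph{characteristic directions}. A plane is \emph{noncharacteristic} if it contains none of them. Let $\br^1,\br^2,\br^3$ be the basis dual to $\br_1,\br_2,\br_3$. For $V=(\beta,\by)\in\R^3\oplus\R^3$ and $i\neq j$, set
\[
B(V)=\beta\times\omega+\by\times\phi,\qquad \ell_{ij}(V)=\br^i\cdot(\beta+q_j\by).
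\]
The image of $B$ is the tableau studied in \cite[\S2.4]{BC}.

\begin{Lemma}\label{tableau}
For a hyperbolic pair, the six $\ell_{ij}$ are a basis of $(\R^6)^*$, and
\begin{equation}\label{Bformula}
B(V)=\sum_{i<j}(\br_i\times\br_j)\bigl(\ell_{ij}(V)\zeta^j-\ell_{ji}(V)\zeta^i\bigr).
\end{equation}
The map $B$ is an isomorphism onto the space of $\R^3$-valued covectors $\psi$ with $\br_k\cdot\psi(X_k)=0$ for $k=1,2,3$. If $\Pi$ is a noncharacteristic plane, then $V\mapsto B(V)|_\Pi$ is an isomorphism onto $\R^3\otimes\Pi^*$.
\end{Lemma}

\begin{proof}
For fixed $i$, the two forms $\ell_{ij}$ determine $\br^i\cdot\beta$ and $\br^i\cdot\by$, because the $q_j$ are distinct. Formula \eqref{Bformula} follows from $B(V)(X_j)=(\beta+q_j\by)\times\br_j$. If $\{i,j,k\}=\{1,2,3\}$, it shows that $\br_k\cdot B(V)$ is a fixed nonzero multiple of $\ell_{ij}(V)\zeta^j-\ell_{ji}(V)\zeta^i$. Hence $V\mapsto(\br_k\cdot B(V))_k$ is an isomorphism onto $X_1^\perp\oplus X_2^\perp\oplus X_3^\perp$. Finally, each annihilator $X_k^\perp$ restricts isomorphically to $\Pi^*$.
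\end{proof}

\begin{Remark}
The same proof works over $\mathbb C$ whenever the eigenvalues of $Q$ are distinct. It shows that a covector $\xi$ is characteristic if and only if $\xi(X_1)\xi(X_2)\xi(X_3)=0$. The characteristic cubic is therefore singular for a dense set of $Q$, and hence for all $Q$. This corrects the assertion in the abstract of \cite{BC} that it can be taken nonsingular; the proofs there do not depend on that assertion.
\end{Remark}

\section{Smooth solvability}

Throughout this section, $K$ is a compact $3$-manifold with smooth boundary, and $\|\cdot\|_m$ is a $C^m$ norm.

\subsection{Transport equations}

\begin{Lemma}\label{transport}
Fix $t\in C^\infty(K)$. There is a smooth tame map, linear in $g$, that assigns functions $h_k$ to vector fields $X_k$ and functions $c_{kl}$, $g_k$ on $K$ $(1\le k,l\le n)$, such that
\[
X_kh_k=\sum_lc_{kl}h_l+g_k\qquad(1\le k\le n)
\]
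whenever $X_kt=1$ for all $k$.
\end{Lemma}

\begin{proof}
Extend $X_k$, $c_{kl}$, $g_k$ to the double $\widehat K$ of $K$ by a linear extension operator that is bounded in every $C^m$ \cite{S}. Choose an interval $[\tau_0,\tau_1]\supset t(K)$. On $\widehat K\times[\tau_0,\tau_1]$, the linear symmetric hyperbolic problem
\begin{equation}\label{lifted}
(\partial_\tau+X_k)H_k=\sum_lc_{kl}H_l+G_k,\qquad H|_{\tau=\tau_0}=0,
\end{equation}
has a unique smooth solution for every smooth $G$.

Let $(X,c)$ range over a $C^1$-bounded set. Integration along the flows of $\partial_\tau+X_k$ and Gronwall's inequality give $\|H\|_1\le C\|G\|_1$. Now differentiate \eqref{lifted} $m$ times, and let $N_m(\tau)$ be the largest sup norm at time $\tau$ of a derivative of $H$ of order at most $m$. By the interpolation inequalities, the commutator terms are bounded at time $\tau$ by $C_m(N_m(\tau)+\|(X,c)\|_m\|H\|_1)$. The initial values are computed from the equation, and are bounded by $C_m(\|G\|_m+\|(X,c)\|_m\|G\|_0)$. Gronwall's inequality then gives
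\[
\|H\|_m\le C_m\bigl(\|G\|_m+\|(X,c)\|_m\|G\|_1\bigr),\qquad m\ge1 .
\]
Applied to the difference of two solutions, this estimate also gives continuity in $(X,c,G)$. So the solution operator is tame, and hence smooth tame.

Take $G=g$ and put $h(u)=H(u,t(u))$ for $u\in K$. If $X_kt=1$, then $X_kh_k=(\partial_\tau+X_k)H_k$ along the graph of $t$, as required.
\end{proof}

\subsection{A deformation of the problem}
On $\R^6$, with coordinates $(\bb,\bx)$, put $\ba_\delta=\exp(\delta\widehat\bb)$ for $\delta\in\R$, and define $\R^3$-valued $1$-forms by
\[
\xi_\delta=\ba_\delta^{-1}\d\bx,\qquad \widehat{\alpha}_\delta=\delta^{-1}\ba_\delta^{-1}\d\ba_\delta,\qquad \eta_\delta=\delta^{-1}(\xi_\delta-\d\bx).
\]
They extend smoothly to $\delta=0$, where $\xi_0=\d\bx$, $\alpha_0=\d\bb$ and $\eta_0=-\bb\times\d\bx$. For all $\delta$,
\begin{equation}\label{deta}
\d\eta_\delta=-\alpha_\delta\times\xi_\delta ,
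\end{equation}
and $(\alpha_\delta,\xi_\delta)$ is a coframing of the region $|\delta\bb|<\pi$.

For a smooth map $U=(\bb,\bx)\colon K\to\R^6$, call $(\delta,U)$ \emph{regular} if $|\delta\bb|<\pi$, the pair $(U^*\alpha_\delta,U^*\xi_\delta)$ is hyperbolic everywhere, and there is a function $t$ on $K$ whose differential is nonzero on all three characteristic directions at every point. Regularity is an open condition.

\begin{Proposition}\label{stability}
Suppose $(0,U_0)$ is regular. For every sufficiently small $\delta$ and every $\R^3$-valued $1$-form $\gamma$ that is sufficiently small in $C^\infty(K)$, there is a map $U$ with $(\delta,U)$ regular and
\[
U^*\d\eta_\delta=U_0^*\d\eta_0+\d\gamma .
\]
\end{Proposition}

\begin{proof}
For $f\colon K\to\R^3$ consider the smooth tame map
\[
\mathcal P(\delta,U,f)=(\delta,\ U^*\eta_\delta+\d f).
\]
Restrict it to a neighborhood of $(0,U_0,0)$ on which $(\delta,U)$ is regular with a fixed function $t$. Normalize the characteristic vectors of $(\phi,\omega)=(U^*\alpha_\delta,U^*\xi_\delta)$ by $X_kt=1$. Then $X_k$, $\br_k$ and $q_k$ are smooth functions of $\delta$ and the $1$-jet of $U$.

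By Cartan's formula and \eqref{deta}, the derivative of the second component of $\mathcal P$ in the direction $(\dot\delta,\dot U,\dot f)$ is
\[
\dot\delta\,U^*(\partial_\delta\eta_\delta)-B(V)+\d\bh,\qquad\text{where}\quad V=\bigl(\alpha_\delta(\dot U),\xi_\delta(\dot U)\bigr),\quad \bh=\dot f+\eta_\delta(\dot U).
\]
The substitution $(\dot U,\dot f)\mapsto(V,\bh)$ is pointwise linear and invertible. So it is enough to solve $\d\bh-B(V)=\psi$ for a given $\psi$.

By Lemma \ref{tableau}, $V$ exists, and is determined algebraically, exactly when $\br_k\cdot(\d\bh-\psi)(X_k)=0$ for each $k$. In terms of $h_k=\br_k\cdot\bh$, this condition is
\[
X_kh_k=\sum_l\bigl((X_k\br_k)\cdot\br^l\bigr)h_l+\br_k\cdot\psi(X_k),
\]
which Lemma \ref{transport} solves. The resulting family of right inverses of $D\mathcal P$ is a composition of differential operators with the map of that lemma, so it is smooth tame. By the Nash--Moser theorem, $(\delta,U_0^*\eta_0+\gamma)$ is the image of some $(\delta,U,f)$ in our neighborhood. Now take the exterior derivative.
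\end{proof}

\subsection{Existence}

\begin{Theorem}\label{main}
Let $\Omega$ be a smooth exact $\R^3$-valued $2$-form on $M$. Suppose there are a local diffeomorphism $(u^1,u^2,u^3)\colon M\to\R^3$ and two constant linear combinations $\Omega'$, $\Omega''$ of the $\Omega^i$ such that
\begin{equation}\label{normalform}
\Omega'=\d u^1\wedge\d u^2\qquad\text{and}\qquad \d u^1\wedge\Omega''\ \text{vanishes nowhere}.
\end{equation}
Then every relatively compact open subset of $M$ carries a smooth hyperbolic solution of \eqref{problem}.
\end{Theorem}

\begin{proof}
Choose compact smooth domains $K\subset\operatorname{int}K'$ such that $K$ contains the given subset.

\emph{Step 1: potentials for $\Omega_\epsilon=\Omega'+\epsilon\Omega''$.} We use Moser's deformation argument \cite{M}. For small $\epsilon$, the kernel of $\Omega_\epsilon$ on $K'$ is spanned by a vector field $N_\epsilon$ with $N_\epsilon u^3=1$. Write $\Omega''=\d\gamma''$. Lemma \ref{transport} gives functions $f_\epsilon$, smooth in $\epsilon$, with $N_\epsilon f_\epsilon=\gamma''(N_\epsilon)$. Hence there is a unique vector field $Y_\epsilon$ with $Y_\epsilon u^3=0$ and $\iota_{Y_\epsilon}\Omega_\epsilon=\d f_\epsilon-\gamma''$. Its flow $\Psi_\epsilon$ satisfies $\frac{\d}{\d\epsilon}\Psi_\epsilon^*\Omega_\epsilon=0$. For small $\epsilon$, the functions $(G,P)=(u^1,u^2)\circ\Psi_\epsilon^{-1}$ are defined on $K$ and satisfy
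\[
\Omega_\epsilon=\d G\wedge\d P,\qquad G\to u^1\ \text{in $C^\infty(K)$ as }\epsilon\to0 .
\]

\emph{Step 2: an explicit map.} Define $U_0=(\bb,\bx)$ by
\[
\bx=\bigl(\tfrac12(u^2+P),\,u^1,\,G\bigr),\qquad \bb=\bigl(\tfrac12(u^2-P),\,u^1,\,-G\bigr).
\]
Since $b^2=x^2$ and $b^3=-x^3$, we have
\[
U_0^*\d\eta_0=-\d\bb\times\d\bx=\bigl(0,\ \d x^3\wedge\d(x^1-b^1),\ \d x^2\wedge\d(x^1+b^1)\bigr)=(0,\Omega_\epsilon,\Omega').
\]
The relations $\d u^1\wedge\Omega'=0$ and $\d G\wedge\Omega_\epsilon=0$ give
\[
\d u^1\wedge\d G\wedge\d P=\epsilon\,\d u^1\wedge\Omega'',\qquad
\d u^1\wedge\d G\wedge\d u^2=\epsilon\,\d G\wedge\Omega''.
\]
Consequently
\[
\d x^1\wedge\d x^2\wedge\d x^3=\tfrac\epsilon2\,\d(G+u^1)\wedge\Omega'',\qquad
\d b^1\wedge\d x^2\wedge\d x^3=\tfrac\epsilon2\,\d(G-u^1)\wedge\Omega''.
\]
By \eqref{normalform}, we can fix a small $\epsilon\ne0$ for which $\bx$ is an immersion and $q=\partial b^1/\partial x^1$ satisfies $|q|<1$ on $K$. Then
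\[
Q=\frac{\partial\bb}{\partial\bx}=\begin{pmatrix}q&*&*\\0&1&0\\0&0&-1\end{pmatrix}
\]
has distinct real eigenvalues. The characteristic directions are spanned by $\partial_{x^1}$, $\partial_{x^2}+m_2\partial_{x^1}$ and $\partial_{x^3}+m_3\partial_{x^1}$, for some smooth functions $m_2$, $m_3$. For a large constant $C$, the function $t=x^1+C(x^2+x^3)$ increases along all three. Thus $(0,U_0)$ is regular.

\emph{Step 3: the remaining component.} By \eqref{normalform}, the coefficient vectors of $\Omega'$ and $\Omega''$ are independent. Complete them to a basis, and let $\Omega'''$ be the corresponding third combination. It is exact. Proposition \ref{stability}, with $\delta=0$, gives a regular $(0,U_1)$ with
\[
U_1^*\d\eta_0=(\kappa\Omega''',\Omega_\epsilon,\Omega')=T\Omega ,
\]
where $\kappa\ne0$ is small and $T$ is a constant invertible matrix. Choose the sign of $\kappa$ so that $\det T>0$, and put $A=(\det T)^{-1/2}\,{}^tT$. Replace $U_1=(\bb,\bx)$ by $U_2=(A\bb,A\bx)$. This conjugates $Q$ and preserves the characteristic directions. It multiplies $\d\bb\times\d\bx$ by $(\det A)\,{}^tA^{-1}=T^{-1}$. So $(0,U_2)$ is regular and $U_2^*\d\eta_0=\Omega$.

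\emph{Step 4: the original problem.} Apply Proposition \ref{stability} to $U_2$, with $\gamma=0$ and a small $\delta\neq0$. We obtain a regular $(\delta,U)$, $U=(\bb,\bx)$, with $U^*\d\eta_\delta=\Omega$. The coframing
\[
\omega=\delta^{-1}U^*\xi_\delta=\exp(\delta\widehat\bb)^{-1}\,\d(\bx/\delta)
\]
defines a flat metric and satisfies $\d\omega=U^*\d\eta_\delta=\Omega$. Its connection form is $\delta\,U^*\alpha_\delta$, so it is hyperbolic.
\end{proof}

For instance, if $M=\R^3$ and two of the $\Omega^i$ are independent and have constant coefficients, there is a solution on every ball, for any closed third component. Some global hypothesis is needed in Theorem \ref{main}: the derivative of a left-invariant coframing of $S^3$ is exact and has rank $3$, but $S^3$ has no flat metric.

\begin{Corollary}\label{local}
A smooth closed $\Omega$ of rank at least $2$ at $p$ has a smooth hyperbolic solution near $p$.
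\end{Corollary}

\begin{proof}
Choose combinations $\Omega'$, $\Omega''$ that are independent at $p$. By Darboux's theorem, $\Omega'=\d u^1\wedge\d u^2$ in suitable coordinates. At least one of $\d u^1\wedge\Omega''$ and $\d u^2\wedge\Omega''$ is nonzero at $p$. After replacing $(u^1,u^2)$ by $(u^2,-u^1)$ if necessary, \eqref{normalform} holds on a small ball, where $\Omega$ is exact.
\end{proof}

\subsection{The Cauchy problem}\label{seccauchy}

\begin{Theorem}\label{cauchy}
Let $\Sigma$ be a surface through $p$, and let $(\bx,\ba)\colon\Sigma\to\R^3\times\SO(3)$ be a smooth map with
\begin{equation}\label{constraint}
\d(\ba^{-1}\d\bx)=\Omega|_\Sigma .
\end{equation}
Suppose that the forms $\widehat\phi=\ba^{-1}\d\ba$ and $\omega=\ba^{-1}\d\bx$ on $T_p\Sigma$ extend to a hyperbolic pair on $T_pM$ for which $-\phi\times\omega=\Omega_p$ and $T_p\Sigma$ is noncharacteristic. Then $(\bx,\ba)$ has a unique germ of smooth extension to $M$ at $p$ such that $\ba^{-1}\d\bx$ is a solution.
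\end{Theorem}

\begin{proof}
Write $\Phi=(\phi,\omega)$, and let $N$ be a vector field transverse to $\Sigma$. Along $\Sigma$, the equation $-\phi\times\omega=\Omega$ consists of \eqref{constraint} and
\[
B(\Phi(N))|_{T\Sigma}=-(\iota_N\Omega)|_{T\Sigma}.
\]
The restriction of $B$ to $T\Sigma$ depends only on the data, and is invertible near $p$ by Lemma \ref{tableau}. So the data determine $\Phi$ smoothly and uniquely at the points of $\Sigma$ near $p$.

Take coordinates $u$ with $\Sigma=\{u^3=0\}$. The unknown is the vector $w\in\R^9$ of coefficients of $\omega$. Define $\phi$ by \eqref{QZ}, so that $\Phi=\Phi(u,w)$ satisfies $-\phi\times\omega=\Omega$ identically. Normalize $X_k=X_k(u,w)$ by $X_ku^3=1$. We must make
\[
F=(F_\phi,F_\omega)=\bigl(\d\phi+\tfrac12\phi\times\phi,\ \d\omega+\phi\times\omega\bigr)
\]
vanish. Put $F^{ij}=\ell_{ij}(F)$. From $\d(\phi\times\omega)=0$ and the Jacobi identity we get $F_\phi\times\omega+F_\omega\times\phi=0$. By \eqref{Bformula}, this says $F^{ij}\wedge\zeta^j=F^{ji}\wedge\zeta^i$, that is,
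\begin{equation}\label{Fidentity}
F^{ij}(X_k,X_i)=-F^{ji}(X_k,X_j).
\end{equation}
Here and below, $i<j$ and $k$ is the third index. We first solve the nine equations
\begin{equation}\label{reduced}
F^{ij}(X_k,X_i)=F^{ij}(X_k,X_j)=F^{ji}(X_k,X_i)=0 .
\end{equation}

Let $\dot\Phi=(\partial\Phi/\partial w)\dot w$ and $\dot\Phi^{ij}=\ell_{ij}(\dot\Phi)$. Differentiating $-\phi\times\omega=\Omega$ in $w$ gives $\dot\Phi^{ij}\wedge\zeta^j=\dot\Phi^{ji}\wedge\zeta^i$. Hence
\begin{equation}\label{tangent}
\dot\Phi^{ij}(X_k)=\dot\Phi^{ji}(X_k)=0,\qquad \dot\Phi^{ji}(X_j)=-\dot\Phi^{ij}(X_i).
\end{equation}
Define $3$-by-$9$ matrices $\Lambda_k(u,w)$ by
\[
\Lambda_k\dot w=\bigl(\dot\Phi^{ij}(X_i),\ \dot\Phi^{ij}(X_j),\ \dot\Phi^{ji}(X_i)\bigr).
\]
By \eqref{tangent}, the three vectors $\Lambda_k\dot w$ determine $\dot\Phi$. So the $\Lambda_k$ together form an invertible $9$-by-$9$ matrix.

Up to terms without derivatives of $w$, we have $F(X_k,X_l)=(\partial_{X_k}\Phi)(X_l)-(\partial_{X_l}\Phi)(X_k)$. By \eqref{tangent}, the second term contributes no derivatives of $w$ to \eqref{reduced}. Thus \eqref{reduced} has the form $\Lambda_k(X_kw)=R_k(u,w)$ for $k=1,2,3$. Equivalently,
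\[
\sum_{k,\nu}{}^t\Lambda_k\Lambda_k\,X_k^\nu\,\frac{\partial w}{\partial u^\nu}=\sum_k{}^t\Lambda_kR_k .
\]
This system is symmetric, and the coefficient of $\partial w/\partial u^3$ is positive definite. It therefore has a unique smooth local solution with the given values on $\Sigma$.

For this solution, \eqref{Fidentity} and \eqref{reduced} give $F^{ij}=G^{ij}\zeta^i\wedge\zeta^j$ and $F^{ji}=G^{ji}\zeta^i\wedge\zeta^j$. The pullback of $F$ to $\Sigma$ vanishes, because the data come from a map into the Euclidean group. Since $X_k$ is transverse to $\Sigma$, the six functions $G$ vanish on $\Sigma$. The Bianchi identity expresses $\d F$ linearly in terms of $F$. Hence $X_kG^{ij}$ and $X_kG^{ji}$ are linear combinations of the $G$'s, and uniqueness for this linear hyperbolic system gives $F=0$ near $p$.

Integrating $\Phi$ gives the required extension. Any other extension satisfies \eqref{reduced} with the same initial values, so it coincides with this one near $p$.
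\end{proof}

\begin{Corollary}\label{count}
Let $\Omega$ be smooth and of rank at least $2$ at $p$, and fix a hyperbolic solution $\ba^{-1}\d\bx$ near $p$. The germs of smooth maps $(\bx,\ba)$ that give solutions and have nearby $1$-jet at $p$ are parametrized by three smooth functions of two variables and three smooth functions of one variable. These are arbitrary apart from an open condition on their $1$-jets at $p$.
\end{Corollary}

\begin{proof}
Take $\Sigma$ noncharacteristic. By Theorem \ref{cauchy}, it suffices to parametrize the solutions of \eqref{constraint}. The symbol of its linearization at $\xi\in T_p^*\Sigma$ is $V\mapsto-\xi\wedge B(V)|_{T_p\Sigma}$.

Choose pairwise independent covectors $\nu_1,\nu_2,\nu_3\in T_p^*\Sigma$. By Lemma \ref{tableau}, the conditions $\br_k\cdot B(V)|_{T_p\Sigma}\in\R\nu_k$ define a $3$-dimensional subspace of $\R^6$. On it, the determinant of the symbol is a nonzero multiple of $\prod_k(\xi\wedge\nu_k)$.

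Choose coordinates $(y,y')\in\R^3\times\R^3$ on the Euclidean group so that the $y$-directions at $(\bx(p),\ba(p))$ are the left translate of this subspace. For any functions $y'$ on $\Sigma$ whose $1$-jet at $p$ is near the given one, \eqref{constraint} is a strictly hyperbolic system for $y$ in two variables. Its solutions are parametrized by the values of $y$ on a noncharacteristic curve through $p$.
\end{proof}

\section{The rank 1 case}

\subsection{A form with no solution}
Let $e_1,e_2,e_3$ be the frame dual to a solution $\omega$, so that $Z^i_3=\Omega^i(e_1,e_2)$. The next lemma is a version of O'Neill's curvature formula for a submersion \cite{O}; compare also \cite[Example 4.1]{BC}.

\begin{Lemma}\label{oneill}
Suppose $\Omega^1$ and $\Omega^2$ are $O(|u|^2)$ in coordinates $u$ centered at $p$. Every $C^1$ solution satisfies
\[
Z^3_3(p)=0\qquad\text{and}\qquad e_1(Z^2_3)-e_2(Z^1_3)=O(|u|^2).
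\]
\end{Lemma}

\begin{proof}
Evaluate $\d\phi^3+\phi^1\wedge\phi^2=0$ on $(e_1,e_2)$:
\[
e_1(Q^3_2)-e_2(Q^3_1)+\sum_jQ^3_jZ^j_3+Q^1_1Q^2_2-Q^1_2Q^2_1=0 .
\]
The first two rows of $Z$ are $O(|u|^2)$, so substitution of \eqref{QZ} gives
\[
e_1(Z^2_3)-e_2(Z^1_3)+\tfrac34(Z^3_3)^2=O(|u|^2).
\]
The first two terms vanish at $p$. Hence $Z^3_3(p)=0$, and so $(Z^3_3)^2=O(|u|^2)$.
\end{proof}

\begin{Theorem}\label{counter}
On $\R^3$, with coordinates $(u,v,w)$, let
\[
\Omega^1=0,\qquad
\Omega^2=(u^2+v^2+w^2)\,\d w\wedge\d u-2vw\,(\d v\wedge\d w+\d u\wedge\d v),\qquad
\Omega^3=\d u\wedge\d v .
\]
Then $\Omega$ is closed, and has rank $1$ at the origin and rank $2$ elsewhere. No smooth closed form with the same $2$-jet at the origin as $\Omega$ has a $C^1$ solution near the origin.
\end{Theorem}

\begin{proof}
The first assertions are immediate. Suppose there is a solution. By Lemma \ref{oneill}, $\d u\wedge\d v$ vanishes on $(e_1,e_2)$ at the origin. At that point we can therefore write
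\[
e_1\wedge e_2=\partial_w\wedge(\alpha\partial_u+\beta\partial_v),\qquad e_1=\sigma(\alpha\partial_u+\beta\partial_v)+\tau\partial_w ,
\]
with $(\alpha,\beta)\ne0$ and $(\sigma,\tau)\ne0$. The quadratic part of $Z^2_3$ is $\alpha(u^2+v^2+w^2)+2\beta vw$, and that of $Z^1_3$ is zero. By Lemma \ref{oneill}, the linear part of $e_1(Z^2_3)$ vanishes:
\[
\sigma\alpha^2\,u+\beta(\sigma\alpha+\tau)\,v+(\sigma\beta^2+\tau\alpha)\,w=0 .
\]
If $\alpha\neq0$, the coefficients of $u$ and $w$ give $\sigma=\tau=0$. If $\alpha=0$, the coefficients of $v$ and $w$ give the same conclusion. This is a contradiction.
\end{proof}

\begin{Corollary}\label{sharp}
Fix $\Omega_0\in\R^3\otimes\Lambda^2T_p^*M$. Every smooth closed $\Omega$ with $\Omega_p=\Omega_0$ is solvable at $p$ if and only if $\Omega_0$ has rank at least $2$.
\end{Corollary}

\begin{proof}
Solvability is invariant under constant rotations of $\Omega$ and changes of coordinates. These bring any value of rank $1$ to $(0,0,\d u\wedge\d v)$. Now apply Corollary \ref{local}, Theorem \ref{counter} and, for rank $0$, \cite[Example 4.1]{BC}.
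\end{proof}

\subsection{Constant rank}
Now let $\Omega$ have rank $1$ near $p$. In Darboux coordinates, $\Omega=\bz(u^1,u^2)\,\d u^1\wedge\d u^2$ with $\bz\ne0$. The map $[\bz]$ into $\R\mathbb P^2$ does not depend on the choice of such coordinates.

For a smooth solution, write $Z=\bw\,{}^t\bff_1$ with $|\bff_1|=1$; then $[\bw]=[\bz]$. As in \cite[\S4.1]{BC}, put $\lambda=-\frac12\tr Z$. By \eqref{QZ},
\begin{equation}\label{phi}
\phi=\lambda\omega+\bff_1\theta,\qquad \theta=\bw\cdot\omega .
\end{equation}
The solutions with $\lambda\equiv0$ are described explicitly in \cite[\S4.4]{BC}. Those with $\lambda\ne0$ are only partly classified there. We show that they cannot occur near a point where $\d[\bz]$ vanishes. The following uniqueness statement will be needed.

\begin{Lemma}\label{ode}
Let $f$ and $A\ge2$ be smooth functions on an interval, and suppose that
\[
|ff'''+Af'f''|\le C\bigl(f^2+f'^2+|ff''|\bigr).
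\]
If $f=f'=0$ at one point, then $f\equiv0$.
\end{Lemma}

\begin{proof}
By connectedness and reflection, it suffices to show that $f(0)=f'(0)=0$ implies $f=0$ on $[0,\delta]$ for small $\delta$. The function $G=ff''+\frac12(A-1)f'^2$ satisfies $G(0)=0$ and $|G'|\le C_1(f^2+f'^2+|G|)$ near $0$.

Suppose $f\not\equiv0$ on $[0,\delta]$. Let $y_1$ maximize $|f|$ on $[0,\delta]$, and let $y_2$ maximize $|f'|$ on $[0,y_1]$, with maximum $L>0$. If $y_2<y_1$, then $f''(y_2)=0$. If $y_2=y_1$, then $ff'>0$ and $f'f''\ge0$ at that point, so $ff''\ge0$. In both cases $G(y_2)\ge\frac12L^2$. But Gronwall's inequality gives $|G|\le C_2\delta L^2$ on $[0,y_1]$, which is a contradiction for small $\delta$.
\end{proof}

\begin{Proposition}\label{lambdazero}
If $\Omega$ has constant rank $1$ and $\d[\bz]_p=0$, then every smooth solution has $\lambda\equiv0$ near $p$.
\end{Proposition}

\begin{proof}
After a constant rotation, $[\bz](p)=[0:0:1]$, and Lemma \ref{oneill} gives $\lambda(p)=0$. On a neighborhood $\mathcal U$ of $p$ we can therefore complete $\bff_1$ to a smooth oriented orthonormal frame such that
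\[
\bw=-2\lambda\bff_1+\mu\bff_2,\qquad\mu>0 .
\]
Let $\mathcal O=\{\lambda\ne0\}\subset\mathcal U$. We may assume that $p\in\overline{\mathcal O}$, since otherwise there is nothing to prove.

\emph{Step 1: structure equations.} This step follows the prolongation in \cite[\S4.3]{BC}, in a different basis. Put $\chi^i=\bff_i\cdot\omega$, so that $\theta=\mu\chi^2-2\lambda\chi^1$ and $\Omega=\bw\,\chi^2\wedge\chi^3$. Put $\pi^2=\bff_2\cdot\d\bff_1$, $\pi^3=\bff_3\cdot\d\bff_1$ and $\rho=\bff_3\cdot\d\bff_2$. Omitting wedge signs, we have
\begin{gather}
\d\chi^1=\pi^2\chi^2+\pi^3\chi^3-2\lambda\chi^2\chi^3,\label{dchi1}\\
\d\chi^2=-\pi^2\chi^1+\rho\chi^3+\mu\chi^2\chi^3,\qquad \d\chi^3=-\pi^3\chi^1-\rho\chi^2,\label{dchi23}\\
\d\pi^2=\rho\pi^3,\qquad \d\pi^3=-\rho\pi^2,\qquad \d\rho=-\pi^2\pi^3 .\label{dpi}
\end{gather}
By \eqref{phi}, $-\frac12\phi\times\phi=\lambda\Omega+\frac12\lambda^2\omega\times\omega$. So flatness says $\d\lambda\wedge\omega+\d(\bff_1\theta)=\frac12\lambda^2\omega\times\omega$, or
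\begin{equation}\label{flat}
\d\lambda\,\chi^1+\d\theta=\lambda^2\chi^2\chi^3,\qquad
\d\lambda\,\chi^2+\pi^2\theta=\lambda^2\chi^3\chi^1,\qquad
\d\lambda\,\chi^3+\pi^3\theta=\lambda^2\chi^1\chi^2 .
\end{equation}

On $\mathcal O$ we use the coframe $(\theta,\chi^2,\chi^3)$ and its dual frame $(E_0,E_2,E_3)$. Subscripts on scalar functions denote derivatives along this frame. Set
\[
k=\frac{\mu}{2\lambda},\qquad W=\lambda^2(1+k^2)=\lambda^2+\tfrac14\mu^2,\qquad r=\lambda_0,\qquad S=r^2+\tfrac14\lambda^2 .
\]
Then $\chi^1=k\chi^2-\theta/(2\lambda)$. The last two equations of \eqref{flat} give, for some functions $b$ and $c$,
\[
\d\lambda=r\theta+\lambda^2k\chi^3,\qquad
\pi^2=b\theta+r\chi^2-\tfrac12\lambda\chi^3,\qquad
\pi^3=c\theta+\tfrac12\lambda\chi^2+r\chi^3 .
\]
Write $\rho=l\theta+m\chi^2+s\chi^3$. The first equation of \eqref{flat}, together with \eqref{dchi23}, gives
\begin{align*}
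\d\theta&=W\chi^2\chi^3-rk\,\theta\chi^2-\tfrac12\lambda k\,\theta\chi^3,\\
\d\chi^2&=\bigl(m+\tfrac32\lambda k\bigr)\chi^2\chi^3-\bigl(bk+\tfrac r{2\lambda}\bigr)\theta\chi^2+\bigl(\tfrac14+l\bigr)\theta\chi^3,\\
\d\chi^3&=(s+rk)\chi^2\chi^3-\bigl(\tfrac14+l+ck\bigr)\theta\chi^2-\tfrac r{2\lambda}\,\theta\chi^3 .
\end{align*}
The components of \eqref{dchi1}, and then those of $\d(\d\lambda)=0$, are
\begin{gather}
k_0=b(1+k^2),\qquad k_3=km+\lambda\bigl(k^2+\tfrac12\bigr),\qquad l=c/k,\label{t1}\\
k_2=-ks-r(1+2k^2),\qquad r_2=-kS-Wc,\qquad r_3=\lambda kr+Wb .\label{t2}
\end{gather}
Put $h=r_0-\frac{r^2}{2\lambda}+\frac\lambda8$. The $\theta\chi^2$ and $\theta\chi^3$ components of the equations for $\d\pi^2$ and $\d\pi^3$ are
\begin{equation}\label{t3}
\begin{aligned}
b_2&=h-2krb+\bigl(m+\tfrac12\lambda k\bigr)c,&\qquad b_3&=sc-\tfrac12\lambda kb,\\
c_2&=-2krc-\bigl(m+\tfrac12\lambda k\bigr)b,& c_3&=h-\tfrac12\lambda kc-sb .
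\end{aligned}
\end{equation}
The $\chi^2\chi^3$ and $\theta\chi^2$ components of $\d(\d r)=0$ then become
\begin{gather}
3Wh=-b\,(W_2+rkW)-c\,\bigl(W_3-\tfrac52\lambda kW\bigr),\label{t4}\\
h_2=-3krh-Wc_0-\tfrac{3r}{2\lambda}Wc-\bigl(S+\tfrac14W\bigr)b-\bigl(2k+\tfrac1k\bigr)Wbc .\label{t5}
\end{gather}
The same two components of the equation for $\d\rho$ are
\begin{gather}
s_2-m_3+Wl+\bigl(m+\tfrac32\lambda k\bigr)m+(s+rk)s=-S,\label{t6}\\
m_0-l_2-rkl-\bigl(bk+\tfrac r{2\lambda}\bigr)m-\bigl(\tfrac14+l+ck\bigr)s=rc-\tfrac12\lambda b .\label{t7}
\end{gather}

\emph{Step 2: extension across $\lambda=0$.} The vector fields $Y=\mu E_0+E_2$, $D=2\lambda E_2$ and $E_3$ extend to a smooth frame on $\mathcal U$. Indeed, the values of $(\chi^1,\chi^2,\chi^3)$ on them are $(0,1,0)$, $(\mu,2\lambda,0)$ and $(0,0,1)$. On $\mathcal O$ we have
\begin{gather}
Y\lambda=\mu r,\quad \pi^2(Y)=r+\mu b,\quad \pi^3(Y)=\tfrac12\lambda+\mu c,\quad \rho(Y)=m+2\lambda c,\quad \rho(E_3)=s,\notag\\
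Yr=\mu h-Wc-\tfrac14\lambda\mu .\label{Yr}
\end{gather}
We use these formulas to define $r,b,c,m,s,h$ as smooth functions on all of $\mathcal U$. From \eqref{t1} and \eqref{t2} we get $Y\mu=2\mu Wb/\lambda-\mu s-2\lambda r$ on $\mathcal O$. Hence
\[
b=\lambda v\ \text{ on }\mathcal O,\qquad\text{where } v=\frac{Y\mu+\mu s+2\lambda r}{2\mu W}\ \text{ is smooth on }\mathcal U .
\]
In particular $b(p)=0$. At $p$, the $\bff_1$ and $\bff_3$ components of $Y\bw$ are therefore $-3\mu r$ and $\mu m$. Since $\bw(p)=\mu\bff_2$ and $\d[\bw]_p=0$, we conclude that
\[
r(p)=m(p)=0 .
\]
Shrink $\mathcal U$ so that $|m|<\frac12\mu$.

\emph{Step 3: an equation along $Y$.} All congruences below are identities on $\mathcal O$ whose coefficients are smooth on all of $\mathcal U$. We have $D\lambda=0$, and \eqref{t2} and \eqref{t3} give
\begin{align*}
D\mu&=-2\mu^2r-2\lambda\mu s-4\lambda^2r,& Dr&=-\mu S-2\lambda Wc,\\
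Dv&=2h-2\mu rv+\bigl(2m+\tfrac12\mu\bigr)c,& Dc&\equiv-2\mu rc \pmod{\lambda^2}.
\end{align*}
The formula for $b_3$ shows that $sc\equiv0\pmod\lambda$. Multiply \eqref{t6} and \eqref{t7} by $2\lambda$, and use $l=2\lambda c/\mu$ and $2\lambda\mu E_0=2\lambda Y-D$. This gives
\[
Ds\equiv-\mu rs,\qquad Dm\equiv-\mu rm\pmod\lambda .
\]
Modulo $\lambda^2$, we have $bW_2/W\equiv vD\mu/\mu$ and, by \eqref{t1}, $W_3/W\equiv2m+2\mu$. So \eqref{t4} becomes
\begin{equation}\label{h}
3h\equiv\tfrac32\mu rv+2\lambda sv-\bigl(2m+\tfrac34\mu\bigr)c\pmod{\lambda^2}.
\end{equation}

Let $J$ be the ideal $(\lambda^2,\lambda r,r^2,\lambda c)$. The preceding formulas give, modulo $J$,
\[
D(\mu rv)\equiv\mu r\,Dv\equiv\tfrac23\mu mrc,\qquad D(\lambda sv)\equiv0,\qquad
D\bigl((2m+\tfrac34\mu)c\bigr)\equiv-\mu(6m+3\mu)rc .
\]
Since $D\lambda=0$, we may apply $D$ to \eqref{h}, and we obtain
\[
Dh\equiv\mu\bigl(\tfrac73m+\mu\bigr)rc\pmod J .
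\]
On the other hand, multiplying \eqref{t5} by $2\lambda$ and using \eqref{h} gives
\[
Dh\equiv-3\mu rh-\tfrac14\mu(2\lambda Yc-Dc)-\tfrac34\mu^2rc\equiv\mu\bigl(2m-\tfrac12\mu\bigr)rc-\tfrac12\mu\lambda\,Yc\pmod J .
\]
Compare the two expressions, and write a prime for the derivative along $Y$. Since $\lambda'=\mu r$, the result is
\[
\lambda c'+A\lambda'c\equiv0\pmod J,\qquad A=3+\frac{2m}{3\mu}>2 .
\]
By \eqref{Yr} and \eqref{h}, $\lambda''\equiv-\mu^2(\frac23m+\frac12\mu)\,c\pmod{\lambda,\lambda'}$, and the coefficient of $c$ does not vanish. Eliminating $c$, we arrive at
\begin{equation}\label{third}
\lambda\lambda'''+A\lambda'\lambda''\equiv0\pmod{\lambda^2,\ \lambda\lambda',\ \lambda'^2,\ \lambda\lambda''}.
\end{equation}

\emph{Step 4: conclusion.} On $\mathcal O$, the pair $(\lambda,r)$ satisfies
\[
D\lambda=0,\qquad Dr=-\mu S-2\lambda Wc,\qquad E_3\lambda=\tfrac12\mu\lambda,\qquad E_3r=\tfrac12\mu r+Wv\lambda .
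\]
These equations and \eqref{third} extend to $\overline{\mathcal O}$ by continuity. They hold trivially on its complement, where $\lambda=r=0$. So they hold on $\mathcal U$.

The right-hand sides above are locally bounded by a multiple of $|\lambda|+|r|$, and $\lambda(p)=r(p)=0$. Hence $\lambda=r=0$ on the surface obtained from $p$ by flowing first along $D$ and then along $E_3$. This surface is transverse to $Y$, and $\lambda=\lambda'=0$ on it. By \eqref{third} and Lemma \ref{ode}, $\lambda$ vanishes on every short integral curve of $Y$ through the surface. These curves fill a neighborhood of $p$.
\end{proof}

\begin{Theorem}\label{rankone}
Let $\Omega$ be smooth, closed and of rank $1$ near $p$. Then $\Omega$ is solvable at $p$ if and only if there are a smooth function $t$ near $p$ with $\d t\ne0$, and a smooth nowhere zero $\R^3$-valued function $\bg$ of one variable, such that
\begin{equation}\label{criterion}
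\d t\wedge\Omega=0\qquad\text{and}\qquad\bg(t)\cdot\Omega=0 .
\end{equation}
\end{Theorem}

\begin{proof}
If $\d[\bz]_p\ne0$, then \eqref{criterion} holds: take for $t$ a ratio $z^i/z^j$ with nonzero differential, and use $z^i-tz^j=0$. Suppose that $\d[\bz]_p=0$ and that $\omega=\ba^{-1}\d\bx$ is a solution. By Proposition \ref{lambdazero} and \eqref{phi}, $\phi=\bff_1\theta$ near $p$, so $\ba$ has constant rank $1$. Hence $\ba=\ba(t)$ and $\phi=\bg(t)\,\d t$ for some submersion $t$, with $\bg\neq0$. Now $\Omega=-\phi\times\omega$ gives \eqref{criterion}.

The converse is the construction of \cite[\S4.4]{BC}, which we recall. Choose coordinates $(t,y,s)$ with $\Omega=\bz(t,y)\,\d t\wedge\d y$. Solve $\ba'=\ba\,\widehat\bg$ for $\ba(t)\in\SO(3)$, and choose $\bk(t,y)$ with $\partial_y\bk=\bg\times\bz/|\bg|^2$. Since $\bg\cdot\bz=0$, we have $-\bg\times\partial_y\bk=\bz$. For a constant vector $\mathbf c$, put
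\[
\bx=\ba(t)(\bk+s\bg)+t\,\mathbf c,\qquad \omega=\ba^{-1}\d\bx .
\]
Then $\omega\equiv\partial_y\bk\,\d y+\bg\,\d s\pmod{\d t}$, so $\d\omega=-(\bg\,\d t)\times\omega=\Omega$. The vectors $\partial_y\bk$ and $\bg$ are independent, so $\mathbf c$ can be chosen to make $\omega$ a coframing at $p$.
\end{proof}

In \cite[Example 4.8]{BC} it is shown that \eqref{criterion} fails at the origin for
\[
\Omega=\bigl(1,\ u^2+v^2,\ (u^2+v^2)^2\bigr)\,\d u\wedge\d v ,
\]
which excludes solutions with $\lambda\equiv0$. By Theorem \ref{rankone}, this form has no smooth solution at all near the origin.

When $\Omega$ vanishes identically, any closed coframing is a solution. Corollary \ref{local} and Theorem \ref{rankone} therefore decide solvability wherever the rank is locally constant. They also give a statement that needs no hypothesis on the rank.

\begin{Corollary}
Every smooth closed $\Omega$ is solvable at each point of an open dense subset of $M$.
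\end{Corollary}

\begin{proof}
The rank is locally constant on an open dense set. Where it is locally $1$, the points at which $\d[\bz]\neq0$ or $[\bz]$ is locally constant form an open dense subset, and \eqref{criterion} holds at each of them.
\end{proof}

\end{document}
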